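# Instability of Staggered Multi-Site Solitons at All Couplings in Lattices with Defocusing Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of dipole and quadrupole solitons in the defocusing discrete nonlinear Schrödinger lattice is understood analytically at weak coupling, and has been followed numerically from there. We prove a classification of staggered states that holds at every coupling below the continuum limit and in every dimension $d\ge2$. Any such state that is not a single symmetric hump centered on a lattice site has a real unstable eigenvalue and is nonlinearly unstable. In particular, the out-of-phase inter-site and in-phase on-site dipoles and quadrupoles are unstable along their entire branches, through all folds and secondary bifurcations. The fundamental soliton, in contrast, never undergoes a symmetry-breaking bifurcation. The proof uses a hierarchy of maximum principles for divided differences, which fixes the sign of the lattice pinning even where it is exponentially small.

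## I. Introduction

Localized waves in periodic media have been observed in fabricated waveguide arrays [1], in optically induced lattices [2], and in condensates held in optical lattices [3]. The discrete nonlinear Schrödinger (DNLS) equation is the common envelope model for these systems. When the nonlinearity is defocusing, its fundamental solitons are staggered: the phase alternates from one site to the next.

Kevrekidis, Susanto and Chen [4] examined ten higher-order structures of the planar defocusing lattice. They obtained the eigenvalues to leading order in the coupling $C$ and continued them numerically. Six families are stable for small $C$. The other four, two dipoles and two quadrupoles, were reported to be always unstable. These four are exactly the staggered ones. The analytical support for this statement, as for the related results of [5,6], is confined to a neighborhood of the anti-continuum (AC) limit $C=0$.

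Less is known at finite coupling, because the eigenvalue that distinguishes site-centered from inter-site states becomes exponentially small near the continuum limit. In one dimension it has been studied by perturbation of an integrable lattice [7] and by formal exponential asymptotics [8]. For $d\le3$, Jenkinson and Weinstein [9] constructed both kinds of states near the continuum limit. They proved that the energy difference is exponentially small, but did not determine its sign. Stefanov, Ross and Kevrekidis [10] proved monotonicity properties of variational ground states, and observed numerically that only site-centered states have Morse index one. Kevrekidis and Yang [11] recently reduced the stability of positive states on finite lattices to the Morse index and the slope of the power, and evaluated these numerically for fundamental branches.

Our aim is to prove the "always unstable" statement of [4], and to extend it to every non-fundamental staggered state in every dimension. We assume no smallness, symmetry, nondegeneracy or minimizing property. This also proves the observation of [10] for the cubic lattice equation.

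The reflection argument below adapts an idea of Pacella [12] for elliptic equations with convex nonlinearity. The Umklapp terms that we evaluate are the side-band terms isolated in [9]. Positivity of the Fourier transform is known for continuum minimizers, by rearrangement [13]. The new step is a maximum principle that gives a stronger form of this positivity for arbitrary single-hump lattice solutions.

Section II sets up the model, Section III states and proves the results, and Section IV lists what remains open. The work is entirely analytical.

## II. Model and Theoretical Setup

We consider

$$i\dot u_n=-C(\Delta u)_n+|u_n|^2u_n,\qquad n\in\mathbb Z^d,\tag{1}$$

where $\Delta$ is the nearest-neighbor Laplacian. Standing waves are normalized as $u=e^{-it}\phi$, with $\phi\in\ell^2$. We call $\phi$ *staggered* if, up to a constant phase,

$$\phi_n=(-1)^{n_1+\dots+n_d}\sqrt C\,q_n,\qquad q_n>0 .$$

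The profile $q$ then solves

$$Aq=q^3,\qquad A=\omega-\Delta,\qquad \omega=C^{-1}-4d.\tag{2}$$

Throughout, $0<C<1/(4d)$, so $\omega$ ranges over $(0,\infty)$. For $d=2$ this is the whole existence range. Indeed, $\omega\le0$ would make $q$ a positive superharmonic function on $\mathbb Z^2$, hence a constant. The staggered states of (1) correspond to the positive states of the focusing lattice, so all results apply to the latter as well.

Replacing $q$ by $q+a+ib$ and linearizing gives, in the time $Ct$,

$$a'=-L_-b,\qquad b'=L_+a,\qquad L_-=A-q^2,\quad L_+=A-3q^2 .\tag{3}$$

The profile decays exponentially, and $L_\pm$ have essential spectrum $[\omega,\omega+4d]$. The Morse index $n(L_+)$ is the number of negative eigenvalues of $L_+$. It is at least one, since $\langle L_+q,q\rangle=-2\sum q^4$.

We use the Perron–Frobenius property. For a Schrödinger operator on a connected lattice domain, an eigenvalue at the bottom of the spectrum is simple, and it is the only eigenvalue with a positive eigenvector. In particular, $L_-\ge0$ with kernel spanned by $q$. The following criterion is standard (cf. [14]).

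**Lemma 1.** *If $L_+$ is negative definite on an $N$-dimensional subspace of $q^\perp$, then (3) has at least $N$ pairs of nonzero real eigenvalues. If $N\ge1$, the standing wave is orbitally unstable in $\ell^2$. One can always take $N=n(L_+)-1$.*

*Proof.* The operator $L_-^{1/2}$ maps $q^\perp$ onto itself. Hence $B=L_-^{1/2}L_+L_-^{1/2}$ has $N$ negative directions. Since $B-A^2$ is compact, $B$ has finitely many negative eigenvalues $-\lambda^2$, and at least $N$ of them. If $Bg=-\lambda^2g$, then $a=L_-^{1/2}g$, $b=\pm L_+a/\lambda$ is an eigenvector of (3) with eigenvalue $\pm\lambda$.

The rest of the spectrum of (3) is imaginary, because $L_-L_+$ and $B$ have the same nonzero spectrum. The vector field is smooth on $\ell^2$. The unstable manifold theorem therefore gives a nonconstant solution, in the rotating frame, that tends to $q$ as $t\to-\infty$. It does not lie on the circle of equilibria $e^{i\theta}q$. So it travels from arbitrarily near that circle to a fixed distance from it. ∎

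## III. Analytical Results

### A. General Terminology and Summary

When one lattice direction is singled out, we write $n=(x,y)$ with $x\in\mathbb Z$ and $y\in\mathbb Z^{d-1}$. For $c\in\frac12\mathbb Z$, let $\sigma_c$ be the reflection $x\mapsto2c-x$. A function is *bell-shaped about $c$* in this direction if it is invariant under $\sigma_c$ and nonincreasing in $|x-c|$. A staggered state is *fundamental* if $q$ is bell-shaped about an integer in each of the $d$ directions.

**Theorem 1.** *Let $0<C<1/(4d)$, and let $q$ be the profile of any staggered state.*

*(a) If the state is not fundamental, then $n(L_+)\ge2$. It has a real unstable eigenvalue and is orbitally unstable.*

*(b) Suppose that in each of $N$ directions $q$ has a mirror symmetry but is not bell-shaped about an integer. Then there are at least $N$ real eigenvalue pairs.*

*(c) If the state is fundamental, then $q$ is invariant under every lattice symmetry that fixes its center. Moreover, $L_+$ is positive definite on functions that are odd, about this center, in any one coordinate.*

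Let $\Sigma\subset(0,\frac1{4d})\times\ell^2$ be the set of all pairs $(C,\phi)$ in which $\phi$ is a nonzero, possibly complex, standing wave.

**Theorem 2.**

*(a) The staggered states are open and closed in $\Sigma$, and so are the fundamental states.*

*(b) Take any staggered AC configuration with finitely many, and at least two, excited sites. Every state in the connected component of $\Sigma$ containing its branch is unstable as in Theorem 1(a).*

*(c) For every $C\in(0,\frac1{4d})$ and $c\in\{0,\frac12\}^d$, there is a staggered state that is bell-shaped about $c$ in all directions. It has at least as many real pairs as $c$ has nonzero entries.*

Table I gives the consequences in the plane. As in [4], IS and OS mean inter-site and on-site, while IP and OP mean in-phase and out-of-phase.

| Type | Real eigenvalues for small $C$ [4] | Real pairs on the whole branch |
|---|---|---|
| IS-OP dipole | $\pm2\sqrt C$ | at least 1 |
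| OS-IP dipole | $\pm2C$ | at least 1 |
| IS-OP quadrupole | $\pm2\sqrt C$ (double), $\pm\sqrt{8C}$ | at least 2 |
| OS-IP quadrupole | $\pm\sqrt{12}\,C$ (double), $\pm4C$ | at least 2 |
| Any other non-fundamental staggered state | not treated | at least 1 |

*Table I. The last column holds for all $0<C<1/8$ at which the state exists. Secondary branches that break the square symmetry of a quadrupole fall under the last row.*

### B. Multi-Hump Configurations

Let $\sigma$ be a reflection of the lattice and put $v=q-q\circ\sigma$. By (2),

$$(A-U)v=0,\qquad U=q^2+q\,(q\circ\sigma)+(q\circ\sigma)^2.\tag{4}$$

**Lemma 2.** *Let $P$ be a nonempty union of connected components of $\{v>0\}$. Then $f=v\mathbf 1_P$ satisfies $\langle L_+f,f\rangle<0$.*

*Proof.* At a site of $P$, the quantity $(A-U)f$ is the sum of $v$ over the neighbors outside $P$. This sum is nonpositive. Also $U<3q^2$ on $P$. ∎

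For $\sigma=\sigma_c$, no component of $\{v>0\}$ crosses the mirror, because $v$ is odd. We also have a strong maximum principle: if $v$ does not change sign on $\{x>c\}$, then either $v\equiv0$ or $v$ has no zero there. Indeed, (4) passes a zero on to all neighboring sites.

Enumerate the integers as

$$x_0=0,\quad x_1=1,\quad x_2=-1,\quad x_3=2,\quad x_4=-2,\ \dots$$

We call $q$ *ordered* if $q(x_0,y)\ge q(x_1,y)\ge q(x_2,y)\ge\cdots$ for every $y$. Profiles that are bell-shaped about $0$ or $\frac12$ are ordered, but the definition also admits asymmetric humps.

**Lemma 3.** *If $n(L_+)=1$, then in any given direction $q$ is ordered after a translation and possibly a reflection.*

*Proof.* Suppose that $v=q-q\circ\sigma_c$ takes both signs on $\{x>c\}$. Then $\{v>0\}$ meets both sides of the mirror. Lemma 2 gives two negative directions with disjoint, nonadjacent supports, so $n(L_+)\ge2$. Hence $v$ has one sign on each side.

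Translate so that $q$ attains its maximum in the layer $x=0$. After a reflection if necessary, $q(x,y)\ge q(-x,y)$ for $x\ge1$.

For $c=\frac12$ we have $v\ge0$ at the maximum point. The strong maximum principle then gives $v\ge0$ on $\{x\le0\}$. That is, $q(1-x,y)\ge q(x,y)$ for $x\ge1$. These two families of inequalities say that $q$ is ordered. ∎

### C. Single-Hump Configurations

We now show that an ordered solution automatically satisfies infinitely many further inequalities. For a sequence $f$ on $\mathbb Z$, define the signed divided differences

$$\{f\}_{l,i}=(-1)^{(l+1)+\dots+i}\,f[x_l,\dots,x_i],\qquad 0\le l\le i .$$

We call $i-l$ the order, and $\{f\}_{l,l}=f(x_l)$. The sign is chosen so that $f(x_l)$ has a positive coefficient. The Leibniz rule and the recursion for divided differences [15] give

$$\{fg\}_{l,i}=\sum_{h=l}^i\{f\}_{l,h}\{g\}_{h,i},\tag{5}$$

$$|x_i-x_l|\,\{f\}_{l,i}=\{f\}_{l+1,i}+\{f\}_{l,i-1}\qquad(i-l\ge2\text{ even}).\tag{6}$$

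Let $\mathcal K$ be the set of exponentially decaying sequences with all $\{f\}_{l,i}\ge0$. By (5), $\mathcal K$ is closed under products.

To describe the odd orders, put $w_f(r)=f(x_{r-1})-f(x_r)$ for $r\ge1$. Explicitly,

$$w_f(r)=\begin{cases}f(\frac r2)-f(-\frac r2),& r\text{ even},\\[2pt] f(\frac{1-r}2)-f(\frac{1+r}2),& r\text{ odd}.\end{cases}$$

These formulas extend $w_f$ to an odd function on $\mathbb Z$. The map $f\mapsto w_f$ turns $f(x+1)+f(x-1)$ into $(Sw_f)(r)$, where $(Sw)(r)=w(r+2)+w(r-2)$.

For $m\ge0$ and $r\ge1$, define

$$W_mw(r)=\sum_{s=0}^m(-1)^sc_s(r)\,w(r+2s),\qquad c_s(r)=\binom ms\prod_{h=1}^s\frac{r+h-1}{r+m+h}.\tag{7}$$

This is the divided difference of $w(\rho)/\rho$ in the variable $\rho^2$ at $\rho=r,r+2,\dots,r+2m$, scaled so that $c_0=1$. It therefore annihilates odd polynomials of degree less than $2m$. For $1\le s\le m$, the coefficient $c_s(r)$ is bounded and strictly increasing in $r$.

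The functional $f\mapsto W_mw_f(r)$ involves the $2m+2$ nodes $x_{r-1},\dots,x_{r+2m}$ and annihilates polynomials of degree at most $2m$. Such a functional is unique up to a factor. Comparing the coefficients of $f(x_{r-1})$ gives

$$W_mw_f(r)=\kappa_{m,r}\,\{f\}_{r-1,\,r+2m},\qquad\kappa_{m,r}>0.\tag{8}$$

**Lemma 4.** *For odd $w$ and $r\ge1$,*

$$W_m(Sw)(r)=W_mw(r-2)-\beta_m(r)\,W_mw(r)+\alpha_m(r)\,W_mw(r+2),\tag{9}$$

*where the first term is omitted if $r\le2$. Here $\alpha_0=1$, $\beta_0(1)=1$, and $\beta_0(r)=0$ for $r\ge2$. For $m\ge1$, we have $0<\alpha_m<1$ and $\beta_m>\beta_0$.*

*Proof.* The case $m=0$ follows from $w(0)=0$ and $w(-1)=-w(1)$.

Let $m\ge1$ and $r\ge3$. The left side of (9) is a functional supported on the $m+3$ points $r-2,r,\dots,r+2m+2$. It annihilates odd polynomials of degree less than $2m$, since $S$ preserves them. Such functionals form a three-dimensional space, and the three functionals on the right are a basis of it. Comparing the coefficients at $r-2$, at $r$ and at $r+2m+2$ gives (9), with

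$$\beta_m(r)=c_1(r)-c_1(r-2),\qquad \alpha_m(r)=c_m(r)/c_m(r+2).$$

For $r=1,2$, oddness of $w$ removes the point $r-2$, and the space is two-dimensional. The same comparison gives the same formula for $\alpha_m$, together with $\beta_m(2)=c_1(2)$ and $\beta_m(1)=1+c_1(1)$. The inequalities follow from the monotonicity of $c_s$. ∎

**Proposition 5.** *If a positive solution $q\in\ell^2$ of (2) is ordered, then $q(\cdot,y)\in\mathcal K$ for every $y$.*

*Proof.* The differences of orders $0$ and $1$ are nonnegative by hypothesis. By (6), so are those of order $2$. Let $m\ge1$, and assume that all orders up to $2m$ are nonnegative. By (6) and (8), it suffices to show that $u=W_mw\ge0$, where $w=w_q$.

Work on the domain of pairs $(r,y)$ in which $r\ge1$ has a fixed parity. On this domain $w$ is, up to sign, the function $v$ of (4) for $\sigma_0$ or $\sigma_{1/2}$. So either $w\equiv0$, in which case $u\equiv0$, or $w>0$. Assume the latter.

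Suppressing $y$, set

$$V_m=q(x_{r-1})^2+q(x_{r-1})\,q(x_{r+2m})+q(x_{r+2m})^2,$$

$$\mathcal L_mg=(\omega+2+\beta_m-V_m-\Delta_y)g-g(r-2)-\alpha_m\,g(r+2).$$

Here $\Delta_y$ is the transverse Laplacian, and $g(r-2)$ is omitted if $r\le2$. Equation (4) reads $\mathcal L_0w=0$.

Expand $\{q^3\}_{r-1,r+2m}$ by (5). The three terms that contain a factor of order $2m+1$ add up to $V_m\{q\}_{r-1,r+2m}$. Every other term is a product of differences of order at most $2m$, and is nonnegative. Applying $f\mapsto W_mw_f$ to (2), and using (8) and (9), we obtain

$$\mathcal L_mu\ge0.\tag{10}$$

The ordering gives $V_m\le V_0$. Hence $w$ is a strict supersolution:

$$\mathcal L_mw=(\beta_m-\beta_0+V_0-V_m)\,w+(1-\alpha_m)\,w(r+2)>0.\tag{11}$$

The set $\Omega=\{V_0\ge\omega\}$ is finite. Let $\theta\ge0$ be the least number for which $g=u+\theta w$ is nonnegative on $\Omega$. Then $\mathcal L_mg\ge0$, and $g\to0$ at infinity.

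If $g$ were negative somewhere, it would attain a negative minimum outside $\Omega$. At that point,

$$\mathcal L_mg\le(\omega-V_m+\beta_m+1-\alpha_m)\,g<0,$$

which is impossible. So $g\ge0$ everywhere.

If $\theta>0$, then $g$ vanishes at some point of $\Omega$, and there $\mathcal L_mg\le0$. This contradicts (10) and (11). Thus $\theta=0$ and $u\ge0$. ∎

In the limit $m\to\infty$, these inequalities become a statement about the transform $\hat f(k)=\sum_xf(x)e^{-ikx}$.

**Lemma 6.** *If $f\in\mathcal K$, then*

$$\hat f(k)=E_0(k)+e^{-ik/2}E_1(k),\qquad|k|\le\pi,\tag{12}$$

*where $E_0$ and $E_1$ are even and nonincreasing in $|k|$. Each is either identically zero or positive on $(-\pi,\pi)$. Moreover, $E_1\equiv0$ exactly when $f$ is symmetric about $0$, and $E_0\equiv0$ exactly when $f$ is symmetric about $\frac12$.*

*Proof.* Write $f=\sum_{l\ge0}w_f(l+1)\mathbf 1_{\{x_0,\dots,x_l\}}$ and put $z=\cos(k/2)$. The transform of the $l$-th indicator is $U_l(z)$ for even $l$ and $e^{-ik/2}U_l(z)$ for odd $l$. Here $U_l$ is the Chebyshev polynomial of the second kind. Thus (12) holds, with $E_0$ and $E_1$ the even and odd parts of

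$$\Phi(z)=\sum_{l\ge0}w_f(l+1)\,U_l(z).$$

The statements on symmetry follow from the orthogonality of the $U_l$.

By exponential decay, this series converges uniformly in a complex ellipse around $[-1,1]$. The Taylor series of $\Phi$ at $0$ is therefore $\sum_lp_l(2z)^l$, where

$$p_l=\sum_{s\ge0}(-1)^s\binom{l+s}{s}w_f(l+1+2s).$$

Now rewrite the coefficients in (7) as

$$c_s(r)=\binom{r+s-1}{s}\prod_{h=1}^s\frac{m-h+1}{r+m+h}.$$

The product is at most $1$, and it tends to $1$ as $m\to\infty$. By dominated convergence and (8),

$$p_l=\lim_{m\to\infty}W_mw_f(l+1)\ge0 .$$

By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $z=R$. Since $\Phi$ is analytic near $[0,1]$, the radius exceeds $1$. Hence $E_0$ and $E_1$ are convergent power series in $\cos(k/2)$ with nonnegative coefficients, and the remaining claims follow. ∎

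### D. Inter-Site and Asymmetric Configurations

Let $D$ be the Fourier multiplier $ik$, $|k|<\pi$, in the variable $x$. It is real, bounded and skew-adjoint, and it commutes with $A$. It maps $\sigma_c$-even functions to $\sigma_c$-odd ones. The function $Dq$ plays the role of the translation mode.

In the convolutions below, transforms are extended by zero outside $[-\pi,\pi]$, and $*$ denotes convolution on $\mathbb R$. We use the fact that convolutions of nonnegative even functions that are nonincreasing in $|k|$ have the same properties.

**Proposition 7.** *An ordered positive solution is bell-shaped about $0$ or about $\frac12$. In the second case, $\langle L_+Dq,Dq\rangle<0$.*

*Proof.* For sequences on $\mathbb Z$ with bounded transforms,

$$\sum_xf_1f_2f_3f_4=(2\pi)^{-3}\sum_{\nu=-1}^{1}(\hat f_1*\hat f_2*\hat f_3*\hat f_4)(2\pi\nu).$$

Put $J(y)=\hat q(\cdot,y)^{*4}(2\pi)$. The value at $-2\pi$ is $\overline{J(y)}$.

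Symmetrize the integrand over $k_1+\dots+k_4=2\pi\nu$. This replaces a factor $k_1$ by $2\pi\nu/4$, and a factor $k_1^2+3k_1k_2$ by $(2\pi\nu)^2/4$. The terms with $\nu=0$ drop out, leaving only the Umklapp terms:

$$0=\langle Aq,Dq\rangle=\sum q^3Dq=-\frac1{8\pi^2}\sum_y\operatorname{Im}J(y),\tag{13}$$

$$\langle L_+Dq,Dq\rangle=-\sum\big[q^3D^2q+3q^2(Dq)^2\big]=\frac1{4\pi}\sum_y\operatorname{Re}J(y).\tag{14}$$

By Proposition 5, the decomposition (12) is available for each $y$. Expanding the fourth convolution power gives

$$-\operatorname{Im}J=4I(E_0,E_1)+4I(E_1,E_0)+6\int_0^{2\pi}\sin\frac k2\;E_1^{*2}(k)\,E_0^{*2}(2\pi-k)\,dk,$$

where

$$I(E,F)=\int_0^\pi\sin\frac k2\;E(k)\big[F^{*3}(2\pi-k)-F^{*3}(2\pi+k)\big]dk\ \ge0 .$$

Suppose that $q$ is symmetric about neither $0$ nor $\frac12$. By the strong maximum principle, $w_q(r,y)>0$ for all $r\ge1$ and all $y$. Then $E_0$ and $E_1$ are both positive on $(-\pi,\pi)$, so $\operatorname{Im}J(y)<0$ for every $y$. This contradicts (13). Hence $q$ has one of the two symmetries and, being ordered, is bell-shaped.

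If the center is $\frac12$, then $E_0=0$ and $J=-E_1^{*4}(2\pi)<0$. Now apply (14). ∎

### E. Site-Centered Configurations

**Proposition 8.** *If a positive solution is bell-shaped about $0$, then $L_+$ is positive definite on functions that are odd in $x$.*

*Proof.* Here $\hat q=E_0$. Since $q^2(\cdot,y)\in\mathcal K$, Lemma 6 shows that its $2\pi$-periodic transform $Z$ is even and nonincreasing on $[0,\pi]$. On odd functions, $L_+$ acts in the variables $k\in(0,\pi)$ and $y$ as

$$\mathcal Mg=(\omega+2-2\cos k-\Delta_y)g-\frac3{2\pi}\int_0^\pi\big[Z(k-k')-Z(k+k')\big]g(k')\,dk'.$$

The kernel in brackets is symmetric. It is nonnegative because $\operatorname{dist}(k+k',2\pi\mathbb Z)\ge|k-k'|$.

Take $h=kE_0>0$, which is the transform of $Dq$ up to a factor $i$. Put $T=E_0^{*3}$. From $L_+Dq=D(q^3)-3q^2Dq$ we get

$$\mathcal Mh=\frac1{(2\pi)^2}\sum_\nu\big[k-(k+2\pi\nu)\big]T(k+2\pi\nu)=\frac{T(2\pi-k)-T(2\pi+k)}{2\pi}.$$

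This is strictly positive. To see it, write $E_0$ as a positive superposition of indicators of intervals $[-s,s]$. Every neighborhood of $s=\pi$ receives positive weight. The convolution of three such indicators with $s$ near $\pi$ is strictly decreasing on the positive part of its support. Hence $T$ is strictly decreasing on $[0,3\pi]$.

Apply the inequality $2|gg'|\le g^2h'/h+g'^2h/h'$ to the kernel and to the transverse couplings, where primes denote values at the second point. This gives

$$\langle\mathcal Mg,g\rangle\ge\sum_y\int_0^\pi\frac{\mathcal Mh}{h}\,g^2\,dk>0\qquad(g\ne0).$$

Since the essential spectrum starts at $\omega>0$, the operator is positive definite. ∎

By odd extension, $\langle L_+f,f\rangle>0$ also holds for every nonzero $f$ supported in $\{x\ge1\}$.

### F. General Principles and Entire Branches

**Proof of Theorem 1.** (a) Suppose that $n(L_+)=1$, and fix a direction. By Lemma 3 and Proposition 7, $q$ is bell-shaped about an integer or a half-integer. In the second case, the even function $q$ and the odd function $Dq$ span a two-dimensional negative subspace, which is excluded. So $q$ is fundamental. Lemma 1 gives the instability of every other staggered state.

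(b) Consider one of the $N$ directions, with mirror $\sigma_c$. We claim that $L_+$ has a negative direction that is odd under $\sigma_c$. If $q$ is bell-shaped, then $c$ is a half-integer and Proposition 7 applies.

Otherwise $q(x+1,y)>q(x,y)$ for some $x\ge c$ and some $y$. On $\{x>c+\frac12\}$, the function $q-q\circ\sigma_{c+1/2}$ equals $q(x,y)-q(x-1,y)$, so it is positive somewhere in that half-space. Lemma 2 gives a negative direction $f$ supported there. The supports of $f$ and $f\circ\sigma_c$ are not adjacent, so $f-f\circ\sigma_c$ proves the claim.

The lowest $\sigma_c$-odd eigenfunction of $L_+$ is simple and has one sign on $\{x>c\}$. It is therefore even under the mirrors of $q$ in the other directions. The $N$ eigenfunctions obtained in this way have negative eigenvalues, and they are orthogonal to each other and to $q$. Lemma 1 applies.

(c) Positive definiteness is Proposition 8. Place the center at the origin, and let $\sigma$ exchange $n_1$ and $n_2$. Then $v=q-q\circ\sigma$ vanishes on $|n_1|=|n_2|$. If $v\not\equiv0$, then by symmetry $\{v>0\}$ has a component inside $\{n_1>|n_2|\}$ or inside $\{n_2>|n_1|\}$. Lemma 2 then gives a negative direction supported in $\{n_1\ge1\}$ or in $\{n_2\ge1\}$. This contradicts Proposition 8. Thus $q$ is invariant under coordinate exchanges, which together with the coordinate reflections generate the point group. ∎

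**Proof of Theorem 2.** (a) We use one perturbation fact. Suppose that a Schrödinger operator on a connected domain has a positive null vector and positive essential spectrum. Then zero is its simple, isolated lowest eigenvalue. For any Schrödinger operator close to it in norm, every null vector is therefore a ground state, and so a multiple of a positive function.

Applied to $A-|q|^2$, this shows that the staggered states are open in $\Sigma$. They are closed because a nonzero, nonnegative solution of (2) is positive.

The fundamental states are closed. Indeed, $\max q^2\ge\omega$, so the centers along an $\ell^2$-convergent sequence stay bounded.

To prove that they are open, let $\tilde q$ be a positive solution, at a nearby coupling, close to a fundamental $q$ centered at the origin. Fix a direction. The odd function $\tilde q-\tilde q\circ\sigma_0$ solves (4) with an operator close to $L_+$. It therefore vanishes, by Proposition 8. Next, on odd $r$, the function $w_q$ is a positive null vector of $\mathcal L_0$. The perturbation fact gives $w_{\tilde q}>0$ on odd $r$. Hence $\tilde q$ is bell-shaped about $0$.

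(b) Let $\Gamma$ be the set of excited sites, and put $p=\sqrt C\,q$. Then

$$(1-4dC)p-C\Delta p=p^3,$$

and the implicit function theorem gives the branch $p=\mathbf 1_\Gamma+O(C)$. For small $C$ we have $p^2<1-4dC$ outside $\Gamma$, so the maximum principle gives $p>0$.

For a fundamental state, Proposition 8 applied to a single-site function gives $3p_n^2<1-2dC$ at every site other than the center. Since $|\Gamma|\ge2$, the branch is not fundamental for small $C$. By (a), its whole component is staggered and non-fundamental. Theorem 1(a) applies.

(c) We use a maximization over a cone, as was done in one dimension in [16]. Let $\mathcal P$ consist of the functions $f\ge0$ that are bell-shaped about $c$ in all directions and satisfy $\langle Af,f\rangle\le1$. These functions are bounded in $\ell^2$. By monotonicity they are also uniformly small at infinity. Hence $\mathcal P$ is compact in $\ell^4$, and some $f\in\mathcal P$ maximizes $\sum f^4$.

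Bell shape is preserved by cubing. It is also preserved by $\Delta+4d$, which is a sum of convolutions with $(1,2,1)$ along the axes. It is therefore preserved by

$$A^{-1}=\sum_{l\ge0}(\omega+4d)^{-l-1}(\Delta+4d)^l .$$

Choose $\mu>0$ so that $g=A^{-1}f^3/\mu$ satisfies $\langle Ag,g\rangle=1$. Then $g\in\mathcal P$, and the Cauchy–Schwarz and Hölder inequalities give

$$\sum f^4=\mu\langle Ag,f\rangle\le\mu=\sum f^3g\le\sum f^4 .$$

Equality forces $g=f$, so $q=f/\sqrt\mu$ solves (2). A nonzero $\ell^2$ function cannot have two parallel mirrors. The eigenvalue count therefore follows from Theorem 1(b). ∎

**Dipoles and quadrupoles.** The four named configurations of Table I are staggered at $C=0$, so Theorem 2(b) covers them. The IS quadrupole has half-integer mirrors in both directions, which gives $N=2$ in Theorem 1(b). If the OS quadrupole were bell-shaped in one direction, its square symmetry would make it fundamental, and this is excluded. So $N=2$ in that case too.

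## IV. Conclusions and Future Challenges

We have shown that, at every coupling $0<C<1/(4d)$, the only staggered states of the cubic DNLS lattice that can be stable are symmetric single humps centered on a site. The instability of the four staggered families of [4] thus holds on their entire branches. The same is true of every other staggered multi-site configuration. Inter-site states exist, and are unstable, throughout this range. No asymmetric branch is connected to the fundamental one. This last property reflects the geometry of $\mathbb Z^d$: on the Lieb lattice, symmetry-breaking eigenvalue crossings of a fundamental branch have been found numerically [11].

Several questions are not settled here.

- The six families that [4] finds stable at small $C$, including the vortices, are not staggered. Their oscillatory instability thresholds lie outside our method.
- For the quadrupoles, we prove that two of the three real pairs persist, and make no claim about the third.
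- We do not prove that the fundamental state is unique. It can itself be unstable to symmetric perturbations, through the Vakhitov–Kolokolov mechanism [10,11].

It would also be of interest to extend the classification to higher powers of the nonlinearity and to other lattice geometries.

## References

[1] H. S. Eisenberg *et al.*, Phys. Rev. Lett. **81**, 3383 (1998).

[2] J. W. Fleischer, M. Segev, N. K. Efremidis and D. N. Christodoulides, Nature **422**, 147 (2003).

[3] O. Morsch and M. Oberthaler, Rev. Mod. Phys. **78**, 179 (2006).

[4] P. G. Kevrekidis, H. Susanto and Z. Chen, *High-order-mode soliton structures in two-dimensional lattices with defocusing nonlinearity*, arXiv:nlin/0610069.

[5] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 (2005); **212**, 20 (2005).

[6] G. Kalosakas, *Multi-peaked localized states of DNLS in one and two dimensions*, arXiv:nlin/0512028.

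[7] T. Kapitula and P. G. Kevrekidis, Nonlinearity **14**, 533 (2001).

[8] C. J. Lustri, P. G. Kevrekidis and S. J. Chapman, arXiv:2501.08534.

[9] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016); arXiv:1405.3892.

[10] A. G. Stefanov, R. M. Ross and P. G. Kevrekidis, arXiv:2111.00118.

[11] P. G. Kevrekidis and S. Yang, arXiv:2612.18816.

[12] F. Pacella, J. Funct. Anal. **192**, 271 (2002).

[13] L. Bugiera, E. Lenzmann and J. Sok, arXiv:1908.06774.

[14] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[15] C. de Boor, Surv. Approx. Theory **1**, 46 (2005).

[16] M. Herrmann, Discrete Contin. Dyn. Syst. **31**, 737 (2011).
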